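# NONPARAMETRIC ESTIMATION OF A POINT-SPREAD FUNCTION WITHOUT A TEST PATTERN

Claude

*Autonomous unpublished manuscript*

A point-spread function can be estimated nonparametrically from the image of a known test pattern. We show that, in dimension $d\ge2$, an unknown scene serves equally well, provided some part of it is piecewise constant with curved edges facing in all directions. The positions, shapes and contrasts of the edges are unknown, and the rest of the scene is arbitrary. We prove that one blurred image determines both the scene and the point-spread function. The latter may be any centered probability measure whose radius is below a threshold set by the geometry of the edges. For sufficiently smooth edges, and under a mild spectral condition, a point-spread function of Sobolev smoothness $\beta$ can be estimated at noise level $\varepsilon$ with mean integrated squared error of order $\varepsilon^{4\beta/(2\beta+2d+1)}$. No known test pattern of bounded variation gives a faster rate. The whole scene can be restored at the rate that is optimal for known blur, up to a logarithmic factor. If the flat regions are allowed smooth shading, no estimator converges faster than logarithmically.

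## 1. Introduction

A photograph, micrograph or volumetric scan differs from the scene it records through blur and noise. Removing the blur requires the point-spread function. When blur is caused by defocus or camera shake, that function changes from one exposure to the next, and must be found from the image that is to be restored. We study this problem in the model

$$dY(x)=(\phi*\psi)(x)\,dx+\varepsilon\,dW(x),\tag{1.1}$$

where $\psi$ is the scene, $\phi$ is the point-spread function and $W$ is Gaussian white noise. Both $\phi$ and $\psi$ are unknown.

Existing theory restricts at least one of the two factors severely. Hall and Qiu [8] estimate $\phi$ nonparametrically when $\psi$ is a known rectangular test pattern. In [9] they take $\psi$ nonparametric and $\phi$ parametric, and describe the problem in which neither is parametric as unsolvable in general. Guarantees for discrete signals rest on subspace or sparsity assumptions [1, 14]. Sarkar and Baichoo [16] recover junctions of straight rays blurred by an unknown finite Gaussian mixture. In the related problem of density deconvolution, Gassiat, Le Corff and Lehéricy [6] and Capitao-Miniconi, Gassiat and Lehéricy [4] allow both factors to be nonparametric. They require the blurring distribution to be a product over two blocks of coordinates, and their rates are logarithmic.

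Practitioners nevertheless deblur single images by exploiting edges; see Joshi, Szeliski and Kriegman [11], Cho, Paris, Horn and Freeman [5] and Qiu and Kang [15]. The obstacle to a theory is that an error in the shape of an edge may be offset by an error in the blur. To our knowledge, neither identifiability nor a convergence rate has been established for a fixed nonparametric blur acting on edges of unknown nonparametric shape.

We establish both. Our main conclusion is that, when the edges are smooth enough, *ignorance of the scene costs nothing in the minimax rate for $\phi$*. The blur does not shrink as $\varepsilon\to0$. It need not be symmetric or of product form, and its Fourier transform may have zeros.

The proof compares two pieces of edge that face the same way. At high frequencies the blur multiplies their local Fourier transforms by the same factor, which can be cancelled. This is a local version of the cross-relation of multichannel identification [18]. What remains is a distance between tangent planes and a ratio of Gaussian curvatures. Kobayashi [12] found these two quantities in the zeros of the Fourier transform of a convex body; see also Bianchi [3]. We derive from them an elliptic equation for the displacement between two competing sets of edges. A low-frequency argument then forces the displacement to be small.

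Section 2 gives the models and estimators, and Section 3 the main results. Section 4 shows what happens when two of our assumptions are relaxed. Proofs are in Section 5.

## 2. Models and estimators

**2.1. Model for the observed image.** Let $d\ge2$, and write $B(z,r)$ for the ball with center $z$ and radius $r$. We observe (1.1) on $B(0,2)$. This is the usual idealization of a pixel grid with spacing $n^{-1}$ and noise variance $\sigma^2$, where $\varepsilon=\sigma n^{-d/2}$.

For fixed $\lambda\in(0,1]$, let $\mathcal P$ be the class of probability measures on $\{|x|\le\lambda\}$ with mean zero. We assume $\phi\in\mathcal P$. Centering is needed because opposite translations of $\phi$ and $\psi$ leave the image unchanged.

**2.2. Model for the scene.** Fix a set $\mathcal D\subseteq\mathbb R^d$, constants $L\ge M\ge1$ and an integer $m\ge3d+2$. Call $z$ an *edge point* of $\psi$ if $\psi$ is not almost everywhere constant in any neighborhood of $z$. Let $\mathcal S$ be the class of measurable $\psi$ that vanish outside $B(0,1)$, satisfy $|\psi|\le M$, and have properties (S1) and (S2) below.

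**(S1)** For each edge point $z\in\mathcal D$ there are a unit vector $\theta$, constants $b_0$ and $b$ with $|b|\ge M^{-1}$, and a function $g$, such that

$$\psi(z+y+s\theta)=b_0+b\,1\{s<g(y)\}\tag{2.1}$$

for almost all $y\in\theta^\perp$ and $s\in\mathbb R$ with $|y|^2+s^2<M^{-2}$. Here $g(0)=0$, $\nabla g(0)=0$, $\|g\|_{C^{3d+2}}\le M$ and $\|g\|_{C^m}\le L$.

Either sign of the normal $\theta$ may be used. Put $S=D^2g(0)$. We call $(z,\theta)$ an *anchor* if $B(z,M^{-1})\subseteq\mathcal D$ and $\|S^{-1}\|\le M$.

**(S2)** For each unit vector $\theta$ there are anchors $(z_1,\theta)$ and $(z_2,\theta)$ for which all eigenvalues of $S_1-S_2$ are at least $M^{-1}$.

The set $\mathcal D$ is known, but the anchors are not. Taking $\mathcal D=\mathbb R^d$ gives piecewise constant scenes with no information about location. Alternatively, $\mathcal D$ may consist of a few patches, away from which the scene can have corners, shading and texture of any kind.

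For large $M$, (S2) holds if the interior of $\mathcal D$ contains one closed convex edge of positive curvature: take the points at which $\theta\cdot x$ is least and greatest. When $d=2$, the same choice works for any closed edge whose curvature has only simple zeros, since a zero at an extreme point would be multiple. Thus one generic closed curve suffices.

**2.3. Fourier transforms and a measure of fit.** Write $v^{\rm Ft}(\xi)=\int e^{i\xi\cdot x}v(x)\,dx$, with the analogous definition for measures and for $dY$ and $dW$ on $B(0,2)$. Put $\langle\xi\rangle=1+|\xi|$ and

$$|||v|||=\sup_\xi\frac{|v^{\rm Ft}(\xi)|}{\{\log(3+|\xi|)\}^{1/2}}+\sup_{T\ge1}\Big(T^{-d}\int_{|\xi|\le T}|v^{\rm Ft}|^2\Big)^{1/2}.$$

We shall also use the local average

$$v_*(\xi)=|||v|||+\int|v^{\rm Ft}(\eta)|\,\langle\xi-\eta\rangle^{-d-1}\,d\eta.$$

For a constant $C$ depending on $d$, and $T\ge1$,

$$v_*(\xi)^2\le C|||v|||^2\log(3+|\xi|),\qquad\int_{|\xi|\le T}v_*^2\le C|||v|||^2T^d.\tag{2.2}$$

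The first bound is immediate. For the second, apply the Cauchy–Schwarz inequality and treat $|\eta|\le2T$ and $|\eta|>2T$ separately.

**2.4. Joint estimation of $\phi$ and $\psi$.** Choose $(\hat\phi,\hat\psi)\in\mathcal P\times\mathcal S$ so that

$$|||Y-\hat\phi*\hat\psi|||\le\inf_{\mathcal P\times\mathcal S}|||Y-\tilde\phi*\tilde\psi|||+\varepsilon.\tag{2.3}$$

A measurable choice exists, because $|||v|||\le C\|v\|_1$ allows the search to be confined to a countable set. Define $\hat\phi_T$ by

$$\hat\phi_T^{\rm Ft}(\xi)=\hat\phi^{\rm Ft}(\xi)\,1\{|\xi|\le T\}.$$

We use these estimators to determine the attainable accuracy, and make no claim about their computational cost.

## 3. Theoretical properties

**3.1. Identifiability.** The first result needs no regularity of the blur.

**THEOREM 3.1.** *There is $\lambda_0>0$, depending only on $d$ and $M$, with the following property. If $\lambda\le\lambda_0$, $\phi,\tilde\phi\in\mathcal P$, $\psi,\tilde\psi\in\mathcal S$ and $\phi*\psi=\tilde\phi*\tilde\psi$, then $\phi=\tilde\phi$ and $\psi=\tilde\psi$ almost everywhere.*

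Some bound on $\lambda$ is necessary. Without one, the uniform densities on two balls of different radii could exchange the roles of blur and scene.

**3.2. Properties of $\phi^{\rm Ft}$, and stability.** To obtain rates we assume that, for some $\gamma>0$,

$$\max_{T\le t\le2T}|\phi^{\rm Ft}(t\theta)|\ge L^{-1}T^{-\gamma}\quad\text{for all }T\ge1\text{ and }|\theta|=1.\tag{3.1}$$

This asks for only one usable frequency in each octave of each ray.

There is a simple sufficient condition. Let $s(\theta)$ be the maximum of $\theta\cdot x$ on the support of $\phi$, and suppose that

$$\phi\{x:\theta\cdot x\ge s(\theta)-t\}\ge ct^k\quad\text{for }0<t\le1,\ |\theta|=1.\tag{3.2}$$

The function $F(z)=\int e^{iz\{s(\theta)-\theta\cdot x\}}\phi(dx)$ is analytic and bounded by 1 in the upper half-plane, and $F(iT)\ge ce^{-1}T^{-k}$. The set $\{T\le|t|\le2T\}$ has harmonic measure $(2/\pi)(\arctan2-\arctan1)>1/5$ at $iT$. Subharmonicity of $\log|F|$ therefore gives (3.1), with $\gamma=5k$ and $L\ge(e/c)^5$.

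Condition (3.2) covers defocus through any convex aperture, truncated Gaussian blur, the product kernels of [8], and motion along any Lipschitz path.

Define

$$\kappa=\max\Big\{\frac1{3(\gamma+d+4)},\ 1-\frac{3\gamma+5d+7}{m}\Big\}.\tag{3.3}$$

**THEOREM 3.2.** *Let $\lambda\le\lambda_0$, $\phi,\tilde\phi\in\mathcal P$ and $\psi,\tilde\psi\in\mathcal S$, and suppose that $\phi$ satisfies (3.1). Put $v=\phi*\psi-\tilde\phi*\tilde\psi$ and $\delta=|||v|||$. Then, for all $\xi$,*

$$|\phi^{\rm Ft}(\xi)-\tilde\phi^{\rm Ft}(\xi)|\le C_*\Big[\langle\xi\rangle^{(d+1)/2}v_*(\xi)+\delta^\kappa\big\{\langle\xi\rangle|\phi^{\rm Ft}(\xi)|+\langle\xi\rangle^{-d}\big\}\Big],\tag{3.4}$$

*where $C_*$ depends only on $d,M,L,m,\gamma$ and $\lambda$. For small $\delta$, the edges of $\psi$ and $\tilde\psi$ are within $C_*\delta^\kappa$ of each other near every anchor of $\psi$.*

**3.3. Upper bounds to rates of convergence.** For $\beta>0$, let $\mathcal F$ be the class of $\phi\in\mathcal P$ that satisfy (3.1) and $\int\langle\xi\rangle^{2\beta}|\phi^{\rm Ft}|^2\le L$. We identify such measures with their densities.

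For restoring the scene we use two further classes. Let $\mathcal S_1$ consist of those $\psi\in\mathcal S$ for which

$$\int_{|\xi|>T}|\psi^{\rm Ft}|^2\le L/T\quad\text{for }T\ge1.\tag{3.5}$$

Every bounded function of bounded variation satisfies (3.5) for some $L$. Given $p>0$, let $\mathcal G$ consist of those $\phi\in\mathcal P$ that satisfy (3.1) and for which the set

$$\{\xi:|\phi^{\rm Ft}(\xi)|\ge L^{-1}\langle\xi\rangle^{-p}\}\tag{3.6}$$

fills at least a proportion $L^{-1}$ of every ball of radius $L$. The uniform distribution on a ball is an example, with $p=\gamma=(d+1)/2$.

**THEOREM 3.3.** *Fix $\lambda\le\lambda_0$ and let $\varepsilon\to0$.*

*(a) Uniformly in $T\ge1$,*

$$\sup_{\mathcal F\times\mathcal S}E\|\hat\phi_T-\phi\|_2^2=O\big(\varepsilon^2T^{2d+1}+\varepsilon^{2\kappa}T^{2(1-\beta)_+}+T^{-2\beta}\big).\tag{3.7}$$

*Thus a polynomial rate is attained for every $m\ge3d+2$. If $m\ge(\beta+2)(3\gamma+5d+7)$ and $T=\varepsilon^{-2/(2\beta+2d+1)}$, then*

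$$\sup_{\mathcal F\times\mathcal S}E\|\hat\phi_T-\phi\|_2^2=O\big(\varepsilon^{4\beta/(2\beta+2d+1)}\big).\tag{3.8}$$

*(b) If $m\ge(2p+3)(3\gamma+5d+7)$, and $\mathcal S_1$ replaces $\mathcal S$ in (2.3), then*

$$\sup_{\mathcal G\times\mathcal S_1}E\|\hat\psi-\psi\|_2^2=O\big\{(\varepsilon^2|\log\varepsilon|)^{1/(2p+d+1)}\big\}.\tag{3.9}$$

**3.4. Lower bounds to rates of convergence.** These rates cannot be improved, apart from the logarithm in (3.9), by revealing the other factor. Infima below are over all estimators, and $c>0$ does not depend on $\varepsilon$.

**THEOREM 3.4.** *(a) Let $\psi$ be any known bounded function that vanishes outside $B(0,1)$ and satisfies (3.5). If $\gamma\ge5(\lfloor\beta\rfloor+d+1)$ and $L$ is sufficiently large, then for small $\varepsilon$,*

$$\inf_{\bar\phi}\sup_{\phi\in\mathcal F}E\|\bar\phi-\phi\|_2^2\ge c\,\varepsilon^{4\beta/(2\beta+2d+1)}.$$

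*If $\psi$ is the indicator of a rectangular prism, the right-hand side may be increased to $c\,\varepsilon^{4\beta/(2\beta+3d)}$.*

*(b) Let $\phi\in\mathcal P$ be known, with $|\phi^{\rm Ft}(\xi)|=O(\langle\xi\rangle^{-p})$. Suppose that $B(0,1)$ contains a ball at distance more than $M^{-1}$ from $\mathcal D$, and that some $\psi_0\in\mathcal S$ has $\sup|\psi_0|<M$ and satisfies (3.5) with $L/4$ in place of $L$. Then for small $\varepsilon$,*

$$\inf_{\bar\psi}\sup_{\psi\in\mathcal S_1}E\|\bar\psi-\psi\|_2^2\ge c\,\varepsilon^{2/(2p+d+1)}.$$

**REMARK 3.1** (*The value of a test pattern*). Under the conditions of (3.8) and Theorem 3.4(a), the rate in (3.8) is the exact minimax rate for the blind problem whenever $\mathcal S_1$ is nonempty. For images it is $\varepsilon^{4\beta/(2\beta+5)}$, whereas a known rectangle gives at best $\varepsilon^{4\beta/(2\beta+6)}$. An unknown smooth object thus gives a strictly faster rate than the known pattern studied in [8].

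**REMARK 3.2** (*Tuning*). The fit (2.3) uses none of $\beta$, $\gamma$ and $p$. Only the final cutoff $T$ depends on $\beta$.

## 4. Settings in which fast rates are impossible

We have assumed (3.1), and that the scene is exactly flat beside the edges in $\mathcal D$. Neither assumption can simply be dropped. Let $\mathcal S_{\rm sh}$ be the class of shaded scenes $\psi+f$, where $\psi\in\mathcal S$, $f$ vanishes outside $B(0,1)$ and $\|f\|_{C^m}\le1$.

**THEOREM 4.1.** *Fix $\lambda$, $m$, $\beta$ and an integer $q>\beta$. Let $\mathcal D=\mathbb R^d$ and $\gamma\ge5(q+d+1)$. Take $M$ sufficiently large, depending only on $d$, and then $L$ sufficiently large. For small $\varepsilon$,*

$$\inf_{\bar\phi}\sup_{\mathcal F\times\mathcal S}E\|\bar\phi-\phi\|_2^2\ge c\,\varepsilon^{2(3\beta+m+1)/q},\tag{4.1}$$

$$\inf_{\bar\phi}\sup_{\mathcal F\times\mathcal S_{\rm sh}}E\|\bar\phi-\phi\|_2^2\ge c\,|\log\varepsilon|^{-2m-4}.\tag{4.2}$$

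**REMARK 4.1** (*Smoothness of the edges*). Since $q$ is arbitrary, (4.1) shows that no polynomial rate is possible without a condition such as (3.1), although the model remains identifiable. It also shows that (3.8) requires $m$ to grow at least linearly with $\gamma$, as it does in Theorem 3.3. We do not determine the smallest admissible $m$.

## 5. Proofs

### 5.1. Proof of Theorems 3.1 and 3.2

Constants $C$ and $c$, and those implicit in $O(\cdot)$, depend only on $d$ and $M$. Starred constants, and those in $O_*(\cdot)$, may also depend on $\lambda,m,L$ and $\gamma$. We choose small numbers $r_0,\rho_0,\omega,\rho_1$, a large number $t_0$ and finally $\lambda_0$, in that order. All depend only on $d$ and $M$.

Define $v$ and $\delta$ as in Theorem 3.2, and put $h=\phi-\tilde\phi$ and $\nu=(d-1)/2$. We may assume that $\delta$ is below any given $c_*>0$, since otherwise (3.4) is trivial. Anchors are always those of $\psi$.

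We use two standard facts ([10], Theorems 7.7.1 and 7.7.5). Let $\Phi$ be a real function on a ball in $\mathbb R^{d-1}$, let $f$ be supported in a fixed compact subset of the ball, and let $t\ge1$.

* *Nonstationary phase.* If $|\nabla\Phi|\ge c$ on the support of $f$, then $|\int fe^{it\Phi}|\le\text{const.}\,t^{-q}\|f\|_{C^q}$, uniformly for $\Phi$ bounded in $C^{q+1}$.
* *Stationary phase.* If $\nabla\Phi(y_0)=0$ and $|\nabla\Phi(y)|\ge c|y-y_0|$, then $\int fe^{it\Phi}$ differs from
$$e^{it\Phi(y_0)}\det\{tD^2\Phi(y_0)/2\pi i\}^{-1/2}\sum_{j<q}t^{-j}\mathcal L_jf(y_0)$$
by at most $\text{const.}\,t^{-q}\|f\|_{C^{2q}}$. Here $\mathcal L_0f=f$ and $\mathcal L_j$ is a differential operator of order $2j$. Its coefficients and the constant are uniformly bounded for $\Phi$ bounded in $C^{3q+1}$.

*Step 1: Matching the edges.* Fix an anchor $(z,\theta)$. We claim that each edge point $x$ of $\psi$ in $B(z,1/(2M))$ is within $6\lambda$ of an edge point of $\tilde\psi$.

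If not, $\tilde\phi*\tilde\psi$ is constant on $B(x,5\lambda)$. Let $\theta_x$ be the normal at $x$. By (S1), $\phi*\psi$ is constant on each of the balls $B(x\pm3\lambda\theta_x,\lambda)$, and the two values differ by at least $M^{-1}$. Integrating $v$ against smooth densities on these balls gives $M^{-1}\le C_*\delta$, a contradiction.

In particular, $\tilde\psi$ has an edge point $\tilde z\in\mathcal D$ within $6\lambda$ of $z$. Apply (S1) there, with normal $\tilde\theta$. The claim, used at $x=z+y+g(y)\theta$ with $|y|=\lambda^{1/2}$, gives $|y\cdot\tilde\theta|\le C\lambda$. Hence $\tilde\theta$ is within $C\lambda^{1/2}$ of $\pm\theta$.

By the implicit function theorem, $\tilde\psi$ has the form (2.1) on a ball $B(z,r_0)$, with the same $z$ and $\theta$, a contrast $\tilde b$, and a function $\tilde g$ satisfying $\|\tilde g\|_{C^{3d+2}}\le C$ and $\|\tilde g\|_{C^m}\le C_*$. On $|y|\le r_0$,

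$$\|g-\tilde g\|_\infty\le C\lambda,\qquad\|g-\tilde g\|_{C^2}\le C\lambda^{1/2},\qquad|b-\tilde b|\le C_*\delta.\tag{5.1}$$

The first bound follows from the claim, and the second by interpolation with $C^4$. The third follows by integrating $v$ against smooth densities concentrated near $z\pm\frac12r_0\theta$.

*Step 2: Local Fourier transforms.* Take $\rho_0\le r_0/5$. By reducing $\rho_0$ and $\lambda_0$ we can keep $D^2g$ and $D^2\tilde g$ as close to $S$ as we wish on $|y|\le4\rho_0$. Choose $\omega$ so that, for $\zeta\in\theta^\perp$ with $|\zeta|\le3\omega$, the equation $\nabla g(y)=-\zeta$ has a unique solution $y(\zeta)$ in this ball, and $|y(\zeta)|\le\rho_0/2$. Require the same of $\tilde g$. A tilde will always mark a quantity formed from $\tilde g$.

Put $X(y)=z+y+g(y)\theta$, and define the cones

$$\mathcal C_j=\{t(\theta+\zeta):t>0,\ \zeta\in\theta^\perp,\ |\zeta|\le j\omega\},\qquad j=1,2,3.$$

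For $\xi=t(\theta+\zeta)\in\mathcal C_3$, let $H(\xi)=\xi\cdot X(y(\zeta))$ be the critical value of $\xi\cdot X$. Set

$$\alpha=H-\tilde H,\qquad\ell(\xi)=\log\frac{\det D^2g(y(\zeta))}{\det D^2\tilde g(\tilde y(\zeta))}.$$

These functions are homogeneous, of degrees 1 and 0. The function $\bar H(\zeta)=\zeta\cdot y(\zeta)+g(y(\zeta))$ differs from $H(\theta+\zeta)$ by an affine function, and

$$\nabla\bar H(\zeta)=y(\zeta),\qquad D^2\bar H(\zeta)=-\{D^2g(y(\zeta))\}^{-1}.\tag{5.2}$$

Thus, near the unit sphere, $H$ and $\tilde H$ are bounded by $C$ in $C^{3d+2}$ and by $C_*$ in $C^m$, while $\ell$ is bounded by $C_*$ in $C^{m-2}$.

For $\rho=\rho_0$ or $\rho=\rho_1\le\rho_0$, let $\chi$ be a translate of a fixed smooth radial function, equal to 1 on $B(z,2\rho)$ and supported in $B(z,3\rho)$. For $|w|\le\rho/2$ define

$$I(\xi)=\int\chi(X(y))e^{i\xi\cdot X(y)}dy,\qquad R(\xi,w)=\int\{\chi(X(y)+w)-\chi(X(y))\}e^{i\xi\cdot X(y)}dy.$$

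For a measure $F$ on $\{|w|\le2\lambda\}$, write $R[F](\xi)=\int e^{i\xi\cdot w}R(\xi,w)F(dw)$.

We always take $|\xi|\ge t_0$. When $\rho=\rho_0$ we take $\xi\in\mathcal C_3$, and when $\rho=\rho_1$ we take $\xi$ to be a positive multiple of $\theta$. In both cases the critical points lie in $|y|\le\rho/2$. Stationary phase with $q=d$ gives

$$c|\xi|^{-\nu}\le|I(\xi)|,\ |\tilde I(\xi)|\le C|\xi|^{-\nu}.\tag{5.3}$$

The amplitude in $R$ vanishes for $|y|\le\rho$. By nonstationary phase, each $w$-derivative of $R$ is therefore bounded by a multiple of $|\xi|^{-q}$, for any $q\le m-1$. Multiply $R(\xi,\cdot)$ by a smooth cutoff that equals 1 on $|w|\le\rho/4$ and vanishes for $|w|\ge\rho/2$, and apply Fourier inversion in $w$. This gives

$$|R[F](\xi)|+|\tilde R[F](\xi)|\le C_*|\xi|^{-q}\int|F^{\rm Ft}(\eta)|\langle\xi-\eta\rangle^{-2d-2}d\eta.\tag{5.4}$$

For $q=3d+1$ the constant is unstarred.

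Let $k$ be a complex measure on $\{|x|\le\lambda\}$ of total variation at most 1. Put $F=k*\phi$ and $\tilde F=k*\tilde\phi$. Near $z$, the distribution $-\partial_\theta\psi$ is $b$ times the image of $dy$ under $X$. Testing $-\partial_\theta(k*v)$ against $\chi(x)e^{i\xi\cdot x}$ therefore yields

$$b(F^{\rm Ft}I+R[F])-\tilde b(\tilde F^{\rm Ft}\tilde I+\tilde R[\tilde F]).$$

By Parseval's identity this is $O\{|\xi|v_*(\xi)\}$. Both brackets are bounded, so (5.1) gives

$$\big|F^{\rm Ft}I-\tilde F^{\rm Ft}\tilde I+R[F]-\tilde R[\tilde F]\big|(\xi)\le C_*|\xi|\,v_*(\xi).\tag{5.5}$$

*Step 3: Cancelling the blur.* Take $\rho=\rho_0$. For any two anchors, possibly with different normals, put $\Delta=\alpha_1-\alpha_2$ and $\Lambda=\ell_1-\ell_2$. Let $\tau$ be the supremum of $|\Delta(\vartheta)|+|\Lambda(\vartheta)|$ over all pairs of anchors and all unit vectors $\vartheta$ lying in both cones $\mathcal C_2$. Put $\kappa_1=1-(2d+1)/m$, so that $\kappa_1\ge\frac13$.

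**LEMMA 5.1.** *If $\delta=0$ then $\tau=0$. If (3.1) holds then $\tau^{\kappa_1}\le C_*\delta^\kappa$.*

**PROOF.** Put $Q=I_1\tilde I_2/(\tilde I_1I_2)$ and $G=|F^{\rm Ft}|+|\tilde F^{\rm Ft}|$. By (2.2), (5.4) and (5.5),

$$F^{\rm Ft}I_j-\tilde F^{\rm Ft}\tilde I_j=O_*\big(\delta|\xi|^2+|\xi|^{1-m}\sup G\big),\qquad j=1,2.$$

Eliminate each of $\tilde F^{\rm Ft}$ and $F^{\rm Ft}$ in turn, and use (5.3). For $\xi$ in both cones $\mathcal C_3$ we obtain

$$G(\xi)\,|Q(\xi)-1|\le C_*\big(\delta|\xi|^{d+2}+|\xi|^{\nu+1-m}\sup G\big).\tag{5.6}$$

Let $K=\lfloor(m+2)/3\rfloor-d\ge1$. Stationary phase with $q=K+d-1$ gives, for large $t$,

$$Q(t\vartheta)=\exp\{P(t)+O_*(t^{-K})\},\qquad P(t)=it\Delta(\vartheta)-\tfrac12\Lambda(\vartheta)+\sum_{1\le j<K}p_jt^{-j},\tag{5.7}$$

where $p_j=p_j(\vartheta)=O_*(1)$.

We first prove that, for $t\ge1$ and integers $N\ge1$,

$$|\phi^{\rm Ft}(t\vartheta)|\ge3e^{-N}\quad\Longrightarrow\quad|\Delta(\vartheta)|+|\Lambda(\vartheta)|\le C_*\big(N/t+\delta t^{d+2}e^N\big).\tag{5.8}$$

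Write $\eta_0$ for the last bracket. Since $\Delta$ and $\Lambda$ are bounded, we may assume that $\eta_0$ is small.

Let $u$ be a smooth probability density on $B(0,\lambda)$, and define $k$ by

$$k^{\rm Ft}(\xi)=\big[u^{\rm Ft}\{(\xi-t\vartheta)/N\}\big]^N.$$

Convolution powers of this kind are a standard device in the study of analytic singularities [10]. The measure $k$ has the required support and total variation. We have $G(t\vartheta)\ge3e^{-N}$, whereas $G(\xi)\le2e^{-N}$ for $|\xi-t\vartheta|\ge C_*N$. So $G$ attains its maximum at a point $\xi'$ within $C_*N$ of $t\vartheta$.

Bernstein's inequality gives $G\ge(1-4\lambda)\sup G\ge\frac12\sup G$ on $B(\xi',1)$. Hence $Q=1+O_*(\eta_0)$ there, by (5.6). With $\vartheta'=\xi'/|\xi'|$, (5.7) now shows that

$$\exp\{is\Delta(\vartheta')-\tfrac12\Lambda(\vartheta')\}=1+O_*(\eta_0)$$

for all $s$ in an interval of length 2. Taking moduli gives $\Lambda(\vartheta')=O_*(\eta_0)$. Following the argument continuously across the interval gives $\Delta(\vartheta')=O_*(\eta_0)$. Both functions are Lipschitz, and $|\vartheta'-\vartheta|\le C_*N/t$. This proves (5.8).

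The function $\phi^{\rm Ft}(t\vartheta)$ cannot decay exponentially in $t$, for then a projection of $\phi$ would have an analytic, compactly supported density. So the premise of (5.8) holds along a sequence with $N/t\to0$. This proves the first assertion.

Under (3.1), take $T=\delta^{-1/(\gamma+d+3)}$, a suitable $t\in[T,2T]$, and $e^N$ of order $T^\gamma$. Then (5.8) gives $\tau\le C_*\delta^{1/(\gamma+d+4)}$, which yields the first exponent in (3.3).

For the second exponent we may assume $m>3\gamma+5d+7$. Then $K\ge\gamma+2$ and $m\ge K+\gamma+\nu+1$. Let $k$ be the unit mass at 0, and put $T=\delta^{-1/(K+\gamma+d+2)}$.

By (3.1) and the Lipschitz continuity of $\phi^{\rm Ft}$, there are points $s_j\in[4^jT,2\cdot4^jT]$, $0\le j\le K$, such that $|\phi^{\rm Ft}(t\vartheta)|\ge c_*T^{-\gamma}$ whenever $|t-s_j|\le c_*T^{-\gamma}$. By (5.6) and (5.7), on each of these intervals $P$ is within $O_*(T^{-K})$ of a single multiple of $2\pi i$.

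Comparing the endpoints of one interval gives

$$|\Delta(\vartheta)|\le C_*(T^{-2}+T^{\gamma-K})\le C_*T^{-2}.$$

Thus $\operatorname{Im}P(s_j)=O_*(T^{-1})$, and all the multiples are zero.

Now $(T/t)P(t)$ is a polynomial in $T/t$ of degree at most $K$. It is $O_*(T^{-K})$ at the $K+1$ uniformly separated points $T/s_j$, so all its coefficients are $O_*(T^{-K})$. The first two are $iT\Delta(\vartheta)$ and $-\frac12\Lambda(\vartheta)$. Hence $\tau\le C_*\delta^{K/(K+\gamma+d+2)}$. Since $K+d\ge m/3$,

$$\frac{\kappa_1K}{K+\gamma+d+2}\ge1-\frac{2d+1}m-\frac{3(\gamma+d+2)}m=1-\frac{3\gamma+5d+7}m.\qquad\square$$

*Step 4: An elliptic equation for the displacement.* With suprema over all anchors $(z,\theta)$, define the finite numbers

$$a=\sup|\alpha(\theta)|,\qquad A=\sup\|\alpha(\theta+\cdot)\|_{C^{2d}(|\zeta|\le\omega)}.$$

**LEMMA 5.2.** $A\le Ca+C_*\tau^{\kappa_1}$.

**PROOF.** Fix a unit vector $\vartheta$, and take the two anchors with normal $\vartheta$ supplied by (S2). Regard all functions as functions of $\zeta\in\vartheta^\perp$. By (5.2) and differentiation of $\log|\det|$,

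$$\ell_j=\operatorname{tr}(B_jD^2\alpha_j),\qquad B_j=-\int_0^1(D^2H_j-sD^2\alpha_j)^{-1}ds.$$

By the choice of $\rho_0$ and $\lambda_0$, we may assume $\|B_j-S_j\|\le1/(4M)$. The equation

$$\operatorname{tr}\{(B_1-B_2)D^2\alpha_1\}=\Lambda-\operatorname{tr}(B_2D^2\Delta)\tag{5.9}$$

is then uniformly elliptic, with coefficients bounded by $C$ in $C^{2d-1}$. Call its right-hand side $f$. The interior Schauder estimate ([7], Chapter 6; elementary when $d=2$) gives

$$\|\alpha_1\|_{C^{2d}(|\zeta|\le\omega/2)}\le C\Big(\sup_{|\zeta|\le\omega}|\alpha_1|+\|f\|_{C^{2d-1}(|\zeta|\le\omega)}\Big).$$

Interpolating between the bound $\tau$ and the $C^m$ and $C^{m-2}$ bounds on $\Delta$ and $\Lambda$ shows that the norm of $f$ is at most $C_*\tau^{\kappa_1}$. Every direction is the normal of some anchor, and comparison with that anchor gives $\sup|\alpha_1|\le C(a+\tau)$. By homogeneity, all derivatives of $\alpha_1$ at $\vartheta$ of order at most $2d$ are bounded by $Ca+C_*\tau^{\kappa_1}$.

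Now take any anchor whose cone $\mathcal C_1$ contains $\vartheta$. Its function $\alpha$ differs from $\alpha_1$ by at most $C\tau$ on $B(\vartheta,c)$. By interpolation, its derivatives at $\vartheta$ obey a bound of the same form. Since $\vartheta$ was arbitrary, the lemma follows. $\square$

We next convert $A$ into a bound on $g-\tilde g$. Let $\bar H_s(\zeta)=\bar H(\zeta)-(1-s)\alpha(\theta+\zeta)$, for $0\le s\le1$. Its Hessian is close to $-S^{-1}$, and $\nabla\bar H_s(0)=O(\lambda^{1/2})$. Choose $\rho_1$ so small that, for $|y|\le4\rho_1$, the equation $\nabla\bar H_s(\zeta)=y$ has a unique solution $\zeta_s(y)$ in $|\zeta|\le\omega$. This solution is bounded by $C$ in $C^{2d}$, and $|\zeta_s(y)|\le C(|y|+\lambda^{1/2})$.

By (5.2), the critical value of $\bar H_s(\zeta)-\zeta\cdot y$ is $\tilde g(y)$ at $s=0$ and $g(y)$ at $s=1$. Differentiating in $s$ gives $(g-\tilde g)(y)=\int_0^1\alpha(\theta+\zeta_s(y))\,ds$. Hence, on $|y|\le4\rho_1$,

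$$\|g-\tilde g\|_{C^{2d}}\le CA,\qquad|(g-\tilde g)(y)-\alpha(\theta)|\le CA(|y|+\lambda^{1/2}).\tag{5.10}$$

*Step 5: Low frequencies.* This step uses the centering of the blur. Define

$$V=\sup_{\xi\ne0}\frac{|h^{\rm Ft}(\xi)|}{|\xi|(1+\lambda|\xi|)^d}\le2\lambda.$$

**LEMMA 5.3.** *We have $V\le CA+C_*\delta$ and $a\le C\lambda^{1/2}A+C_*\delta$. Moreover, for $t=|\xi|\ge t_0$,*

$$|h^{\rm Ft}(\xi)|\le CAt|\phi^{\rm Ft}(\xi)|+C(A+V)t^{-d}+C_*t^{\nu+1}v_*(\xi).\tag{5.11}$$

**PROOF.** Write $\xi=t\theta$, choose an anchor $(z,\theta)$, and take $\rho=\rho_1$. Put $g_s=\tilde g+s(g-\tilde g)$ and $X_s(y)=z+y+g_s(y)\theta$. Then

$$I-\tilde I=e^{it\theta\cdot z}\int_0^1\!\!\int(g-\tilde g)\{it\chi(X_s)+(\partial_\theta\chi)(X_s)\}e^{itg_s}\,dy\,ds.\tag{5.12}$$

Let $y_s$ be the critical point of $g_s$, and put $c_s=\det\{D^2g_s(y_s)/2\pi i\}^{-1/2}$. By (5.10) and stationary phase with $q=d$,

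$$t^{\nu-1}|I-\tilde I|=\Big|\int_0^1c_se^{itg_s(y_s)}(g-\tilde g)(y_s)\,ds\Big|+O(A/t).\tag{5.13}$$

In particular, $|I-\tilde I|\le CAt^{1-\nu}$.

The analogue of (5.12) for $R-\tilde R$ has an amplitude that vanishes for $|y|\le\rho_1$. So $|R-\tilde R|\le CAt^{1-2d}$. Also, (5.4) with $q=3d+1$ gives $|\tilde R[h]|\le CVt^{-2d}$. Substituting in (5.5), with $k$ the unit mass at 0, we find that

$$t^\nu\big|\phi^{\rm Ft}(I-\tilde I)+h^{\rm Ft}\tilde I\big|\le C(A+V)t^{-d}+C_*t^{\nu+1}v_*(\xi).\tag{5.14}$$

Together with (5.3), this proves (5.11).

The function $t\mapsto t^{-1}h^{\rm Ft}(t\theta)\{\sin(\lambda t)/(\lambda t)\}^d$ is entire, of exponential type at most $(d+1)\lambda$, and bounded by $2^dV$ on the real line. It vanishes at 0, because $\phi$ and $\tilde\phi$ have the same mass and the same mean. Bernstein's inequality gives

$$|h^{\rm Ft}(\xi)|\le C\lambda V|\xi|^2\qquad\text{for }|\xi|\le\lambda^{-1}.\tag{5.15}$$

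Using (5.15) below $t_0$, and (5.11) and (2.2) above it, we obtain

$$V\le C(\lambda t_0+t_0^{-d-1})V+CA+C_*\delta.$$

Choose $t_0$ large and then $\lambda_0$ small. It follows that $V\le CA+C_*\delta$.

Finally take $t=\lambda^{-1/2}$. By (5.1), $y_s=O(\lambda^{1/2})$, $g_s(y_s)=O(\lambda)$ and $c_s=c_1+O(\lambda^{1/2})$, where $|c_1|\ge c$. Hence (5.10) and (5.13) give

$$|\alpha(\theta)|\le Ct^{\nu-1}|I-\tilde I|+C\lambda^{1/2}A.$$

At this frequency $|\phi^{\rm Ft}|\ge1-\lambda t\ge\frac12$. So (5.3), (5.14) and (5.15) bound the first term by $C\lambda^{1/2}(A+V)+C_*\delta$. The anchor was arbitrary, and the bound on $a$ follows. $\square$

*Step 6: Conclusion.* Lemmas 5.2 and 5.3 give $A\le C\lambda^{1/2}A+C_*(\delta+\tau^{\kappa_1})$. Since $C$ depends only on $d$ and $M$, a last reduction of $\lambda_0$ yields

$$A+V\le C_*(\delta+\tau^{\kappa_1}).$$

If $\delta=0$, Lemma 5.1 gives $V=0$, and so $\phi=\tilde\phi$. The entire function $\phi^{\rm Ft}$ is nonzero almost everywhere, whence $\psi=\tilde\psi$. This proves Theorem 3.1.

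Under (3.1), Lemma 5.1 gives $A+V\le C_*\delta^\kappa$. Then (3.4) follows from (5.11) and (5.15), and the assertion about edges from (5.10). This proves Theorem 3.2. $\square$

### 5.2. Proof of Theorem 3.3

We first show that $E|||W|||^2<\infty$. Each derivative of the Gaussian field $W^{\rm Ft}$ has bounded variance. By Sobolev embedding, the suprema of $|W^{\rm Ft}|$ over unit cubes have bounded means. Gaussian concentration and a union bound over cubes then control the first term of $|||W|||$.

For the second term, $T^{-d}\int_{|\xi|\le T}|W^{\rm Ft}|^2$ has bounded mean. Its variance is at most

$$2T^{-2d}\iint_{|\xi|,|\eta|\le T}|1_{B(0,2)}^{\rm Ft}(\xi-\eta)|^2\,d\xi\,d\eta=O(T^{-d}).$$

These variances are summable over dyadic $T$, which suffices.

Apply Theorem 3.2 with $(\tilde\phi,\tilde\psi)=(\hat\phi,\hat\psi)$. By (2.3), $\delta\le\varepsilon(1+2|||W|||)$. Thus $E\delta^2=O(\varepsilon^2)$ and $E\delta^{2\kappa}=O(\varepsilon^{2\kappa})$. From here on, constants may depend on all fixed parameters.

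(a) Square (3.4), integrate over $|\xi|\le T$ and use (2.2). Adding $\int_{|\xi|>T}|\phi^{\rm Ft}|^2\le LT^{-2\beta}$ gives (3.7). The condition on $m$ ensures that

$$\kappa\ge\frac{\beta+1}{\beta+2}\ge\frac{2\max(\beta,1)}{2\beta+2d+1}.$$

For the stated $T$, all three terms in (3.7) are then $O(T^{-2\beta})$, which is (3.8).

(b) We have $\phi*(\psi-\hat\psi)=v-h*\hat\psi$. Since $\hat\psi$ satisfies (3.5), $\int_{|\xi|\le T}\langle\xi\rangle^j|\hat\psi^{\rm Ft}|^2\le CT^{j-1}$ for $j>1$. Therefore (2.2) and (3.4) give, for $T\ge2$,

$$\int_{|\xi|\le T}|\phi^{\rm Ft}|^2|\psi^{\rm Ft}-\hat\psi^{\rm Ft}|^2\le C(\delta^2T^d\log T+\delta^{2\kappa}T).$$

The Logvinenko–Sereda theorem (see [13]) states that $\|f\|_2^2\le C\int_{\mathcal E}|f^{\rm Ft}|^2$ whenever $f$ is supported in the unit ball and $\mathcal E$ fills a fixed proportion of every ball of a fixed radius. Apply it with $f=\psi-\hat\psi$ and the set (3.6), and use (3.5) for $|\xi|>T$. We obtain

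$$E\|\hat\psi-\psi\|_2^2\le C\big(\varepsilon^2T^{2p+d}\log T+\varepsilon^{2\kappa}T^{2p+1}+T^{-1}\big).$$

Take $T=(\varepsilon^2|\log\varepsilon|)^{-1/(2p+d+1)}$. The condition on $m$ gives $\kappa\ge(2p+2)/(2p+d+1)$, so each term is $O(T^{-1})$. $\square$

### 5.3. Proof of Theorem 3.4

We use Assouad's lemma in the following form ([17], Theorem 2.12). Suppose that a class contains all the functions $f_0+\sum_j\pm w_j$, where the $w_j$ have disjoint supports. If changing one sign changes the noiseless image by $O(\varepsilon)$ in $L_2$, then the minimax squared $L_2$ risk is at least $c\sum_j\|w_j\|_2^2$.

(a) Let $f_0$ be the density proportional to $(\lambda^2-|x|^2)_+^{\lfloor\beta\rfloor+1}$. It has finite Sobolev norm of order $\beta$, and satisfies (3.2) with $k=\lfloor\beta\rfloor+1+d$.

Let $w=\partial_1\cdots\partial_du$, where $u\ne0$ is smooth and supported in the unit cube. Put $w_j(x)=T^{-\beta}w(Tx-j)$, for those $j\in\mathbb Z^d$ for which the support lies in $B(0,\lambda/2)$. Their number is of order $T^d$.

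The sums $\sum\pm w_j$ have zero mass and zero first moments. Their Sobolev norms of order $\beta$ are bounded, by interpolation between integer orders. They tend to zero uniformly, and so for large $T$ they preserve positivity and (3.2). Thus $f_0+\sum\pm w_j\in\mathcal F$.

By (3.5),

$$\|w_j*\psi\|_2^2\le CT^{-2\beta-2d}\int\min(1,|\xi|^2T^{-2})|\psi^{\rm Ft}|^2\le CT^{-2\beta-2d-1}.$$

With $T=\varepsilon^{-2/(2\beta+2d+1)}$, the risk is at least $cT^{-2\beta}$, as claimed.

For a prism, take the axes parallel to its sides. Then $w_j*\psi$ is a signed sum of $2^d$ translates of $T^{-\beta-d}u(T\cdot)$. Its squared norm is $O(T^{-2\beta-3d})$, so we may take $T=\varepsilon^{-2/(2\beta+3d)}$.

(b) Let $w\ne0$ be smooth and supported in the unit cube, with vanishing moments up to order $\lceil p\rceil$. Use the functions $w_j(x)=c_0T^{-1/2}w(Tx-j)$ that are supported in the given ball. The sum $f=\sum\pm w_j$ has $\|f\|_2^2\le Cc_0^2/T$ and $\|\nabla f\|_2^2\le Cc_0^2T$. Hence $\int_{|\xi|>t}|f^{\rm Ft}|^2\le Cc_0^2/t$ for all $t$, and $\psi_0+f\in\mathcal S_1$ for small $c_0$.

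Also $\|\phi*w_j\|_2^2\le CT^{-2p-d-1}$. With $T=\varepsilon^{-2/(2p+d+1)}$, the risk is at least $c/T$. $\square$

### 5.4. Proof of Theorem 4.1

By the two-point method [17], if two admissible pairs satisfy $\|\phi_0*\psi_0-\phi_1*\psi_1\|_2=O(\varepsilon)$, then the minimax risk is at least $c\|\phi_0-\phi_1\|_2^2$. Let $\psi$ be the indicator of $B(0,\frac12)$. Let $f_0$ be the density proportional to $(\frac14\lambda^2-|x|^2)_+^{q+1}$. It is of class $C^q$ and satisfies (3.2) with $k=q+d+1$. Below, $\rho\to0$.

*Proof of (4.1).* We translate an isolated high-frequency part of the blur, and compensate by rippling the edge. Separated spectral components cause a similar instability in phase retrieval [2].

Write $x=(y,s)\in\mathbb R^{d-1}\times\mathbb R$, and let $e_1,\dots,e_d$ be the coordinate vectors. Let $w(y)$ be smooth, equal to 1 for $|y|\le1$ and supported in $|y|<2$. For $0\le i<2^q$, let $\sigma_i\in\{0,1\}$ be the parity of the binary digit sum of $i$. For $j=0,1$, put

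$$a_j(y)=\rho^{m+1}\sum_{i:\sigma_i=j}w(\rho^{-1}y-4ie_1),\qquad\psi_j(y,s)=\psi(y,s-a_j(y)).$$

Since $\|a_j\|_{C^m}=O(\rho)$, both scenes are in $\mathcal S$.

The change in $(f_0*\psi)(x)$ caused by one bump is a function of the position of the bump, with $q$ derivatives bounded uniformly in $x$ and $\rho$. Prouhet's identity states that $\sum_i(-1)^{\sigma_i}i^l=0$ for $0\le l<q$. So Taylor's theorem gives

$$\|f_0*(\psi_0-\psi_1)\|_2=O(\rho^q).\tag{5.16}$$

Put $T=\rho^{-3}$, $x_0=\rho^{m+1}e_d$ and $f(x)=T^{-\beta-3}\partial_s^2\{\chi(x)\cos Ts\}$, where $\chi\ne0$ is smooth and supported in $B(0,\lambda/4)$. Let $\phi_0=f_0+f$ and $\phi_1=f_0+f(\cdot-x_0)$. Both are in $\mathcal F$, and

$$\|\phi_0-\phi_1\|_2\ge cT^{-\beta}|x_0|=c\rho^{3\beta+m+1}.$$

With $U=\psi_0-\psi_1(\cdot-x_0)$,

$$\phi_0*\psi_0-\phi_1*\psi_1=f_0*(\psi_0-\psi_1)+f*U.$$

Outside the balls $B(\pm Te_d,T^{1/2})$, the $L_2$ norm of $f^{\rm Ft}$ is smaller than any power of $\rho$. Inside them, use the divergence theorem to write $\xi_dU^{\rm Ft}(\xi)$ as a difference of integrals over the two boundaries. The boundaries coincide where $|y|\le\rho$, so we may insert the factor $1-w(2y/\rho)$ in both integrals.

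On the support of this factor, the surface gradient of the phase $\xi\cdot x/T$ has length at least $c\rho$. Derivatives of order $l$ are $O(\rho^{-l})$ for the amplitude, and $O(\rho^{2-l})$ for the phase when $l\ge2$. Each integration by parts therefore gains a factor $O\{(T\rho^2)^{-1}\}=O(\rho)$. Hence $\|f*U\|_2=O(\rho^q)$. Taking $\rho^q=\varepsilon$ and using (5.16) proves (4.1).

*Proof of (4.2).* Let $u_\rho(x)=\rho^{-d}u(x/\rho)$, where $u$ is a smooth symmetric density on $B(0,1)$. Put $\eta=c_0\rho^m$ and $J=\lfloor1/(2\rho)\rfloor$. Take $\phi_0=f_0$, $\psi_0=\psi$, and

$$\phi_1=\frac{f_0+\eta\,u_\rho*f_0}{1+\eta},\qquad\psi_1=(1+\eta)\sum_{j=0}^J(-\eta)^ju_\rho^{*j}*\psi.$$

The terms with $j\ge1$ vanish outside $B(0,1)$, and their sum has $C^m$ norm at most $C\eta\rho^{-m}$. This is at most 1 for small $c_0$, so $\psi_1\in\mathcal S_{\rm sh}$. Since $\frac12|f_0^{\rm Ft}|\le|\phi_1^{\rm Ft}|\le|f_0^{\rm Ft}|$, we also have $\phi_1\in\mathcal F$.

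The sum defining $\phi_1*\psi_1$ telescopes, giving

$$\|\phi_0*\psi_0-\phi_1*\psi_1\|_2\le C\eta^{J+1}\le Ce^{-1/\rho}.$$

On the other hand, $1-u^{\rm Ft}(\rho\xi)\ge c\rho^2|\xi|^2$ for $|\xi|\le1$, and so $\|\phi_0-\phi_1\|_2\ge c\rho^{m+2}$. Taking $\rho=1/|\log\varepsilon|$ proves (4.2). $\square$
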